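\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cX}{\mathcal X}
\newcommand{\vac}{\mathbf 1}
\newcommand{\Vir}{\operatorname{Vir}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\title{Theta series and trigonal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Write $M_g$ for the moduli space of complex curves of genus $g$, and
$V_{g,n,tot}$ for the locus of curves with a degree $n$ map to
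$\mathbb P^1$ that is totally ramified at some point. A \emph{stable}
Siegel modular form is a sequence $(F_g)$ of level one forms of a fixed
weight on the Siegel spaces $\fH_g$, compatible with the Siegel operator
$\Phi$. According to Codogni and Shepherd-Barron \cite{CSB}, a stable form
that vanishes on every $M_g$ is zero. Here we prove directly the stronger
statement that is the main theorem of Shepherd-Barron \cite{SB}.

\begin{theorem}[= Theorem \ref{main}]
Fix $n\ge3$. A stable Siegel modular form that vanishes on $V_{g,n,tot}$
for all large $g$ is zero. In particular, so is one that vanishes on all
trigonal curves.
\end{theorem}

For $n=2$ this is false; see \cite{C}.

The argument of \cite{SB} has two stages, each an induction on orders of
vanishing. The first leads from $V_{g,n,tot}$ to $M_g$, and the second,
which is \cite{CSB}, from $M_g$ to $\fH_g$. Both discard a term in a
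first-order expansion by rescaling local co-ordinates. That step is
invalid, and Section 4 gives a counterexample to the inductive statement
\cite[Theorem 1.3]{CSB}. So the theorem cannot be proved by shortening that
argument. I know of no other; the recent paper \cite{CC} relies on
\cite{CSB}.

The proof below has one stage. It does not use \cite{CSB},
compactifications, orders of vanishing or the geometry of canonical curves.
By Freitag \cite[Theorem 2.5]{Fr}, a stable form of weight $N/2$ is a linear
combination of theta series $\Theta_\Lambda$ of positive even unimodular
lattices of rank $N$. For these, the discarded term is a sum over the roots
of $\Lambda$. If it is kept, then joining two sheets of a triple cover by a
thin handle acts on theta series as a Virasoro field. The three pairs of
sheets give three such fields, and their commutators move the period matrix
anywhere in $\fH_g$. The cost is that we use the basic formalism of lattice
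vertex algebras and a classical theorem of Hilden on braids. In this respect
the proof is less elementary than the incomplete one that it replaces.

The handles, and the idea of using every pair of sheets, come from
\cite{SB}, which builds on Fay \cite{F} and Yamada \cite{Y}. Gaberdiel and
Volpato \cite{GV} recover current algebras from first-order degenerations.
The correlators below are those of chiral bosonization \cite{VV}, and the
Virasoro fields are those of \cite{GKO}, written in terms of roots as in
\cite{DLMN}.

\section{Variations}

We first reduce to $n=3$.

\begin{lemma}\label{closure}
If $2\le d<n$, then $V_{g,d,tot}$ is contained in the closure of
$V_{g,n,tot}$.
\end{lemma}

\begin{proof}
Let $f$ be a function on $C$ with a single pole, of order $d$, and write
$f=w^d$ on a disc around the pole. For small $s$, the equation
$w^d=y^d+sy^n$ defines a change of co-ordinate near the boundary of the
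disc that is close to the identity. Use it to glue in a $y$-disc in place of
the $w$-disc. The new curve tends to $C$ as $s\to0$, and on it $f$ and
$y^d+sy^n$ patch to a function with a single pole, of order $n$.
\end{proof}

A \emph{triple cover} will mean a curve $C$, with a symplectic homology
basis, together with a function $z$ that has a single pole, of order $3$.
It is \emph{simple} if it has $2g+2$ finite branch values; these are local
co-ordinates on the space of simple triple covers of genus $g$.
\emph{This space is connected.} Indeed, simple $3$-sheeted covers of a disc
with connected boundary and given genus are all topologically equivalent
\cite[Theorem A]{MP}, and every mapping class of such a cover is the lift of
a braid (Hilden \cite{H}; see also \cite{MM}).

Let $v_1,\dots,v_g$ be the normalized differentials of $C$, $\tau$ its
period matrix, $E$ its prime form and $\Omega(p,q)=d_pd_q\log E(p,q)$, as in
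\cite{F}. Forms are evaluated in the co-ordinate $z$ unless we say
otherwise. We use two variations.

\begin{enumerate}
\item[(I)] Let $a,b$ be two points of an unramified fibre $z=e$. Replace the
discs $|z-e|<\varepsilon$ around them by the neck
$\{XY=t,\ |X+Y|<\varepsilon\}$, on which $z=e+X+Y$. For small $t\ne0$ this
gives a triple cover $C_t$ of genus $g+1$, whose last $A$-cycle is the waist
of the neck.
\item[(II)] Move one simple branch value $e$ and keep the others fixed.
\end{enumerate}

Let $\fh$ be a Euclidean space of dimension $r$, and $Q\subset\fh$ an even
lattice, of any rank, generated by its roots (vectors of norm $2$). Its
vertex algebra \cite[Chapter 5]{K} is
$$V=V(\fh,Q)=\Sym\Big(\bigoplus_{m\ge1}\fh_\C(-m)\Big)\otimes\C[Q].$$
To recall the products, define a \emph{source} at a point $p$ to be a
vector-valued functional
$$\rho(\phi)=\alpha\,\phi(p)+\sum_{m\ge1}\lambda_m\,\phi^{(m)}(p)/(m-1)!,
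\qquad \alpha\in Q,\quad\lambda_m\in\fh_\C,$$
and put $e^\rho=\exp(\sum\lambda_m(-m))\otimes e^\alpha$. The Taylor
coefficients of the $e^\rho$ with respect to the $\lambda_m$ span $V$. For a
function of two variables, $\rho\cdot\rho'$ means that we apply $\rho$ in
the first and $\rho'$ in the second, and take the inner product. Then
\begin{equation}\label{vertex}
\sum_k z^{-k-1}(e^\rho)_{(k)}e^{\rho'}=\epsilon(\alpha,\alpha')
\exp\big(\rho\cdot\rho'\log(z_1-z_2)\big)\,e^{\rho+\rho'}.
\end{equation}
On the right, $\rho$ is placed at $z$ and $\rho'$ at $0$, and $\rho+\rho'$
is expanded at $0$ by Taylor's formula. The sign $\epsilon$ is
bimultiplicative, with
$\epsilon(\alpha,\alpha')\epsilon(\alpha',\alpha)=(-1)^{(\alpha,\alpha')}$.

Put $D=\{y\in\fh:(y,Q)\subset\Z\}/Q$, and write
$\tau[x]=\sum\tau_{lm}(x_l,x_m)$ for $x\in\fh^g$. Take a coset
$\gamma\in D^g$ and sources $\rho_j$ at distinct unramified points $p_j$ of
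$C$. The \emph{correlator} $\langle\prod e^{\rho_j}\rangle_\gamma$ is zero
unless $\sum\alpha_j=0$, and is then $\sum_{x\in\gamma}w_x$, where
\begin{multline}\label{def}
w_x=\prod_{j<k}\epsilon(\alpha_j,\alpha_k)\,
\exp\Big(\pi i\tau[x]+2\pi i\sum_{j,l}\big(x_l,\rho_j({\textstyle\int}v_l)\big)\\
+\sum_{j<k}\rho_j\cdot\rho_k\log E
+\frac12\sum_j\rho_j\cdot\rho_j\log\frac{E}{z_1-z_2}\Big).
\end{multline}
Taking Taylor coefficients defines $\langle\cX\rangle_\gamma$ for any
collection $\cX$ of vectors of $V$ placed at the $p_j$. All such sums
converge locally uniformly, because of the Gaussian factor. The empty
correlator is $\theta_\gamma(\tau)=\sum_{x\in\gamma}e^{\pi i\tau[x]}$.

Correlators are multiplicative for orthogonal sums of pairs $(\fh,Q)$. They
do not depend on the order of the points, since $E$ is odd. They are
single-valued: moving $p_j$ round an $A$-cycle preserves $w_x$, and moving
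it round the $l$th $B$-cycle replaces $x_l$ by $x_l+\alpha_j$.

For $u\in V^{\otimes3}$, write $u(z)$ for $u$ placed at the three points,
taken in some order, of an unramified fibre. Comparing (\ref{vertex}) with
(\ref{def}) on each sheet gives the Laurent expansion
\begin{equation}\label{ope}
\langle u(z')u'(z)\cX\rangle_\gamma
=\sum_k(z'-z)^{-k-1}\langle(u_{(k)}u')(z)\cX\rangle_\gamma .
\end{equation}

Take an orthonormal basis $(\beta_i)$ of $\fh$, let $\alpha$ run over the
roots, and define
$$H=\frac12\sum_i\big(\beta_i(-1)\otimes1-1\otimes\beta_i(-1)\big)^2
-\sum_\alpha\epsilon(\alpha,-\alpha)\,e^\alpha\otimes e^{-\alpha}
\in V\otimes V.$$
Put $\xi(p)=2\pi i\sum x_lv_l(p)+\sum\rho_j(d_p\log E(p,\cdot))$. By
(\ref{def}), placing $H$ at two further points $a,b$ multiplies $w_x$ by
\begin{equation}\label{insert}
\frac12\big(\xi(a)-\xi(b)\big)^2
-\frac1{E(a,b)^2}\sum_\alpha\exp\int_b^a(\alpha,\xi)+rs,
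\end{equation}
where $y^2$ means $(y,y)$ and the scalar $s$ depends only on $C,a,b$.

\begin{proposition}\label{vary}
(1) Let $\Lambda\subset\fh$ be an even lattice whose roots generate $Q$, and
put $\langle\cX\rangle_\Lambda=\sum_{\gamma\in(\Lambda/Q)^g}
\langle\cX\rangle_\gamma$. In variation (I), with $\cX$ away from the neck,
$$\frac{d}{dt}\Big|_{t=0}\langle\cX\rangle_\Lambda(C_t)
=\langle H(a,b)\cX\rangle_\Lambda-rs\langle\cX\rangle_\Lambda .$$
(2) Let $Q$ be irreducible of rank $r$, with Coxeter number $h$. In
variation (II), let $a,b$ be the two points over $z$ that meet when $z=e$.
Then
$$(h+2)\frac{\partial}{\partial e}\langle\cX\rangle_\gamma
=\Res_{z=e}\langle H(a,b)\cX\rangle_\gamma\,dz+s'\langle\cX\rangle_\gamma,$$
where $s'$ is holomorphic in the branch values and independent of $\cX$ and
$\gamma$.
\end{proposition}

\begin{proof}
A dot denotes the derivative, at fixed $z$, with respect to $t$ (at $t=0$)
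or $e$. Let $\eta$ be one of $v_1,\dots,v_g$ or $\Omega(\cdot,q)$.

In (I), $\eta$ has no period round the waist, so it equals
$d(\phi(X)+\psi(Y))$ on the neck, with $\phi,\psi$ holomorphic, also in $t$.
On the sheet of $a$ we have $Y=t/(z-e)+O(t^2)$ and $X=z-e-Y$. So $\dot\eta$
has principal part $(\eta(a)-\eta(b))\,dz/(z-e)^2$ at $a$, and the negative
of this at $b$. Put $\ell(\eta)=\eta(a)-\eta(b)$.

In (II), write $z=e+\zeta^2$ near the ramification point, and let $\eta_0$
be the value there of $\eta/d\zeta$. Since $\dot\zeta=-1/(2\zeta)$, the
principal part of $\dot\eta$ is $\frac12\eta_0\,d\zeta/\zeta^2$. Put
$\ell(\eta)=\eta_0/\sqrt2$.

In both cases $\dot\eta$ has no other poles and no $A$-periods, so
$\dot\eta=\ell(\eta)\ell(\Omega)$. Integration gives
$$\dot\tau_{lm}=2\pi i\,\ell(v_l)\ell(v_m),\qquad
\dot E(p,q)/E(p,q)=-\frac12\Big(\int_q^p\ell(\Omega)\Big)^2 .$$
Substituting in (\ref{def}) and using $\sum\alpha_j=0$, we get
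\begin{equation}\label{dot}
\dot w_x=\tfrac12\ell(\xi)^2w_x .
\end{equation}

(1) On $C_t$ there is a further summation variable $x_{g+1}\in\Lambda$. By
(\ref{dot}), the terms with $x_{g+1}=0$ give the first term of
(\ref{insert}). For the others use the standard limits at a node
(\cite[Chapter III]{F}, \cite{Y}):
$$2\pi i\,v_{g+1}\to d\log\frac{E(a,\cdot)}{E(b,\cdot)},\quad
\tau_{l,g+1}\to\int_b^av_l,\quad
e^{2\pi i\tau_{g+1,g+1}}=\frac{-t}{E(a,b)^2}+O(t^2).$$
They show that the roots give the second term of (\ref{insert}), and that
longer vectors contribute $O(t^2)$.

(2) Here $a,b$ are the points $\pm\zeta$. There are $rh$ roots, and
$\sum_\alpha(\alpha,y)^2=2hy^2$. So the first two terms of (\ref{insert})
are
$$\frac{\xi_0^2}{2\zeta^2}+O(1)\qquad\text{and}\qquad
\frac{1+O(\zeta^2)}{16\zeta^4}\big(rh+4h\zeta^2\xi_0^2+O(\zeta^4)\big),$$
where the factor $1+O(\zeta^2)$ comes from $E$ alone. Up to a scalar
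independent of $\xi$, the coefficient of $\zeta^{-2}$ is therefore
$(h+2)\xi_0^2/4$. Now compare with (\ref{dot}).
\end{proof}

Let $H_{kl}\in V^{\otimes3}$ be the copy of $H$ in the factors $k,l$, and
let $\Vir$ be the vertex subalgebra generated by $H_{12}$.

\begin{proposition}\label{span}
Let $Q$ be irreducible of rank $r$. Fix a simple triple cover $C$ of genus
$g\ge2$ and an unramified fibre. For every $\sigma\in\fH_g$ there is
$u\in\Vir$ such that $\langle u(z)\rangle_\gamma=\theta_\gamma(\sigma)$ for
all $\gamma\in D^g$.
\end{proposition}

\begin{proof}
Regard correlators as functions on the finite set $D^g$, and let $S$ be the
vector space of all $\langle u(z)\rangle$ with $u\in\Vir$. For a point $c$
of an unramified fibre, let $H(c)$ be $H$ placed at the other two points.
Then $\langle H(c_1)\cdots H(c_m)\rangle$ is holomorphic on a connected open
subset of $C^m$. By (\ref{ope}), its iterated Laurent coefficients at the
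given fibre lie in $S$, and hence so do all its values.

By repeated use of Proposition \ref{vary}(2), every partial derivative of
$\theta(\tau)$ with respect to the branch values is a linear combination of
contour integrals of such correlators, and so lies in $S$. By connectedness,
$\theta(\sigma)\in S$ whenever $\sigma$ is the period matrix of a simple
triple cover. Products of elliptic curves are limits of hyperelliptic
Jacobians, and the proof of Lemma \ref{closure} exhibits hyperelliptic
curves as limits of simple triple covers. So $\theta(A\sigma\,{}^t\!A)\in S$
for all diagonal $\sigma$ and all $A\in GL_g(\Z)$. That is, $S$ contains the
functions
\begin{equation}\label{products}
\gamma\mapsto\prod_lf_l\big((\gamma A)_l\big),
\end{equation}
where each $f_l$ is in the span of the genus one functions $\theta(\sigma)$
on $D$.

The orbits of $\Aut Q$ on $D$ are distinguished by their minimal norms.
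These are $k(m-k)/m$ for $A_{m-1}$; $0,1,m/4$ for $D_m$; $0,4/3$ for $E_6$;
$0,3/2$ for $E_7$; and $0$ for $E_8$. So, by looking at leading Fourier
coefficients, we see that $f_l$ can be any invariant function on $D$.

Now every $\theta(\sigma)$ is invariant under the diagonal action of
$\Aut Q$ on $D^g$, so it suffices to show that the functions
(\ref{products}) span the indicator function of the orbit of each $\gamma$.
If the entries of $\gamma$ generate a cyclic group, then some $\gamma A$ has
the form $(\gamma_1,0,\dots,0)$, whose orbit is a product of orbits.
Otherwise $Q=D_m$ with $m$ even and $D=(\Z/2)^2$, and some $\gamma A$ is
$(\gamma_1,\gamma_2,0,\dots,0)$, with $\gamma_1$ the vector class and
$\gamma_2$ a spinor class. For $m>4$ its orbit is again a product of orbits.
For $m=4$ it is $(D\setminus0)^2\times0$ with the diagonal removed, and that
diagonal is an orbit of the cyclic kind.
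\end{proof}

\section{Modular forms vanishing on $V_{g,n,tot}$}

We want to apply Proposition \ref{span} to each component of a root system
separately. This is what the third sheet makes possible.

Fix $N$. A \emph{type} $R$ is either an irreducible root lattice of rank
$r\le N$ in its real span, or the pair $(\R,0)$, for which we put $r=1$ and
$h=0$. Let $V_R$ be its vertex algebra. Regard $H_{12},H_{13},H_{23}$ as
elements of the finite product $\prod_RV_R^{\otimes3}$, and let $\fL$ be the
smallest subspace that contains them and is closed under the products
$u_{(k)}u'$ with $k\ge0$.

We recall the Frenkel--Kac and coset constructions (\cite[Chapter 5]{K},
\cite{GKO}). The weight one part of $V_R$ is a Lie algebra $\fg$ of
dimension $r(h+1)$, simple if $h>0$, and $V_R$ is its irreducible affine
vacuum module of level $1$. Take an orthonormal basis $(J^a)$ of $\fg$. For
$I\subset\{1,2,3\}$, the currents $J^a_I=\sum_{k\in I}J^a_k$ in
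$V_R^{\otimes3}$ have level $|I|$. Their Sugawara vector
$$T_I=\frac1{2(h+|I|)}\sum_a(J^a_I)_{(-1)}J^a_I$$
is a Virasoro vector, and $T_k$ is the conformal vector of the $k$th factor.
The vectors
$$\omega'=T_1+T_2-T_{12},\qquad\omega''=T_{12}+T_3-T_{123}$$
generate commuting Virasoro algebras, with modes $L'_l,L''_l$ and positive
central charges $c'=2r/(h+2)$ and $c''=6r/(h+3)-c'$. The first lies in the
commutant $M\subset V_R^{\otimes2}$ of the $J^a_{12}$, and both lie in the
commutant $U\subset V_R^{\otimes3}$ of the $J^a_{123}$. Since
$H_{kl}=T_k+T_l-\sum_a(J^a_k)_{(-1)}J^a_l$, we have
\begin{equation}\label{coset}
H_{12}=(h+2)\omega',\qquad H_{12}+H_{13}+H_{23}=(h+3)(\omega'+\omega'').
\end{equation}
On $U$ the weight operator is $L'_0+L''_0$, and $L''_0$ agrees with the
diagonalizable operator $(T_{12}+T_3)_{(1)}$. Let $U^j$ be its
$j$-eigenspace in $U$, and $\pi_j$ the projection onto $U^j$.

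\begin{lemma}\label{two}
If $h>0$, then $U^2=M\otimes\omega''$, and $\omega'$ spans the weight $2$
part of $M$.
\end{lemma}

\begin{proof}
Under the $J^a_{12}$, the space $V_R^{\otimes2}$ is a direct sum of
irreducible level $2$ modules $L(\lambda)$, and $M$ is the multiplicity
space of $L(0)$. The lowest piece of $L(\lambda)$ is a simple $\fg$-module
$\lambda$. Its weight $h_\lambda$ is positive if $\lambda\ne0$, and is
$h/(h+2)$ if $\lambda=\fg$.

Let $0\ne w\in L(\lambda)\otimes V_R$ have weight $2$ and be killed by all
$(J^a_{123})_{(k)}$ with $k\ge0$. Let $w_0$ be its non-zero component of
least weight in the first factor. Then $w_0$ is $\fg$-invariant and is
killed by the $(J^a_{12})_{(k)}$ with $k>0$, so it is an invariant in
$\lambda\otimes(V_R)_{2-h_\lambda}$. If $\lambda\ne0$, this forces
$h_\lambda=1$ and $\lambda=\fg$, which is impossible. So $\lambda=0$, and
$w$ is determined by $w_0\in(V_R)_2^{\fg}$. This space is a line, because
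$(V_R)_2$ is a quotient of $\fg\oplus\Sym^2\fg$. Hence $w\in\C\omega''$. The
same argument in $V_R\otimes V_R$ proves the second statement.
\end{proof}

For the type with $h=0$, let $\beta_k$ be the generator of the $k$th factor,
and put $\beta'=\beta_1-\beta_2$ and $\beta''=\beta_1+\beta_2-2\beta_3$.

\begin{proposition}\label{lie}
$\fL$ contains $\Vir_R$ for each type $R$ with $h>0$, and contains the
vectors $q_{ij}=\beta'(-i)\beta''(-j)\vac$ for all $i,j\ge1$. (In each case
the components of all other types are zero.)
\end{proposition}

\begin{proof}
By (\ref{coset}), $(H_{kl})_{(1)}$ multiplies each component of $H_{kl}$ by
$2(h+2)$. So $\fL$ contains the part of $H_{kl}$ with any given $h$, and we
may confine ourselves to the types with that $h$. Then $\fL$ contains
$\omega'$, $\omega''$ and
$$K=H_{13}-H_{23}
=\sum_a\Big(\frac{J^a_{12}}{2(h+1)}-J^a_3\Big)_{(-1)}(J^a_1-J^a_2).$$
It is stable under $L'_l$ and $L''_l$ for $l\ge-1$, and so under each
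$\pi_j$. If $h=0$, then $K=q_{11}/2$, and applying $L'_{-1}$ and $L''_{-1}$
gives every $q_{ij}$.

Suppose that $h>0$. For $u\in U^i$ and $u'\in U^{i'}$, the commutator
formula gives
\begin{equation}\label{shift}
(L''_{-1}u)_{(k+1)}u'=(L''_0-i-i')\,u_{(k)}u'.
\end{equation}
Since $L''_{-1}u\in U^{i+1}$, descending induction on $k$ shows that
\begin{equation}\label{neg}
\pi_j(u_{(k)}u')\in\fL\quad\text{for all }k\in\Z,
\text{ if }u,u'\in\fL\text{ and }j<i+i'.
\end{equation}

Put $\delta=2/(h+2)<1$. The $J^a_1-J^a_2$ span the lowest piece of a copy of
$L(\fg)$, so $L'_0$ acts on them by $1-h/(h+2)=\delta$. As $L'_0$ commutes
with $J^a_{12}$ and $J^a_3$, we get $L'_0K=\delta K$ and
$K\in U^{2-\delta}$. By (\ref{neg}), $Z=\pi_2(K_{(-1)}K)$ lies in $\fL$. By
Lemma \ref{two}, its components have the form
$\kappa_R\,\omega'\otimes\omega''$.

To compute $\kappa_R$, note that $L'_1K$ and $L''_1K$ vanish, being
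$\fg$-invariant of weight $1$. Also $L'_2K$ and $L''_2K$ vanish, being
multiples of $\vac$ that change sign when the first two factors are
exchanged. So the commutator formula and (\ref{shift}) give
$L''_2K_{(k)}K=(L''_0+2-\delta)K_{(k+2)}K$, and in the same way
$L'_2K_{(k)}K=(L'_0+\delta)K_{(k+2)}K$. Therefore
$$\tfrac14c'c''\kappa_R\vac=L'_2L''_2K_{(-1)}K
=\delta(2-\delta)K_{(3)}K=\delta(2-\delta)(r+2\dim\fg)\vac .$$
For fixed $h$, the numbers $c'$, $c''$ and $\dim\fg$ are proportional to
$r$, so $\kappa_R$ is a positive constant divided by $r$. An irreducible
root lattice is determined by $h$ and $r$. So the $\kappa_R$ are non-zero
and distinct.

Now consider the space of those $m\in\prod_RM$ for which
$m\otimes\omega''\in\fL$. It contains $(\kappa_R\omega')_R$. By (\ref{neg})
and the identity
$$\pi_2\big(Z_{(l+3)}(m\otimes\omega'')\big)=2\kappa_RL'_lm\otimes\omega'',$$
it is stable under $(\kappa_RL'_l)_R$ for every $l\in\Z$. Taking $l=0$
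separates the types, and the other values of $l$ then give all of each
$\Vir_R$, including $\vac$. Finally,
$L''_2(m\otimes\omega'')=\frac12c''m$, so every such $m$ lies in $\fL$.
\end{proof}

\begin{theorem}\label{main}
Fix $n\ge3$. If a stable Siegel modular form $F$ vanishes on $V_{g,n,tot}$
for all $g\ge g_0$, then $F=0$.
\end{theorem}

\begin{proof}
By Lemma \ref{closure} we may take $n=3$, and we may suppose that
$g_0\ge2$. By Freitag's theorem, $F=\sum c_\Lambda\Theta_\Lambda$, summed
over the even unimodular lattices of some rank $N$. Let $Q_\Lambda$ be the
sublattice generated by the roots, and put
$W_\Lambda=V(\Lambda\otimes\R,Q_\Lambda)^{\otimes3}$. Define $\mathcal I$ to
be the space of those $u\in\prod_\Lambda W_\Lambda$ such that
\begin{equation}\label{ideal}
\sum_\Lambda c_\Lambda\langle u_\Lambda(z)\rangle_\Lambda=0
\end{equation}
for every ordered unramified fibre of every triple cover of genus at least
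$g_0$. By hypothesis, $\vac\in\mathcal I$.

Given $u\in\mathcal I$, apply (\ref{ideal}) to the cover $C_t$ that has a
neck joining the sheets $k,l$ over a point $z'$ near $z$. Proposition
\ref{vary}(1) gives
$\sum c_\Lambda\langle H_{kl}(z')u_\Lambda(z)\rangle_\Lambda=0$. So, by
(\ref{ope}), every mode of $H_{kl}$ preserves $\mathcal I$.

Now $W_\Lambda$ is a tensor product of algebras $V_R^{\otimes3}$, one for
each component of $Q_\Lambda$ and one for each vector of an orthonormal
basis of $Q_\Lambda^\perp$. For $u=(u_R)\in\prod_RV_R^{\otimes3}$, define
$\Delta u\in\prod_\Lambda W_\Lambda$ by summing, over these factors, the
vector that has the appropriate $u_R$ in that factor and $\vac$ elsewhere.
Then $\Delta H_{kl}=H_{kl}$, and $\Delta$ preserves the products
$u_{(k)}u'$ with $k\ge0$. The modes of such a product are linear
combinations of commutators of modes of its two terms. Hence \emph{every
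mode of $\Delta u$ preserves $\mathcal I$, for every $u\in\fL$.}

Write $\hat u=(\Delta u)_{(-1)}$. If $u$ is the vacuum vector of $\Vir_R$,
then $\hat u$ acts on $W_\Lambda$ as the number of components of $Q_\Lambda$
of type $R$. A polynomial in these operators projects onto the $\Lambda$
with a given root lattice. So we may assume that all the $\Lambda$ lie in
one space $\fh$ and have the same root lattice $Q$. Put $\fz=Q^\perp$.

For $u_1,\dots,u_m\in\Vir_R$, let $[u_1,\dots,u_m]$ be the sum of all the
ways of putting these vectors in distinct factors of type $R$. Then
$$\hat u_0[u_1,\dots,u_m]=[u_0,u_1,\dots,u_m]
+\sum_j[u_1,\dots,(u_0)_{(-1)}u_j,\dots,u_m].$$
By induction on $m$, each $[u_1,\dots,u_m]$ is obtained from $\vac$ by a
polynomial in the operators $\hat u$. Different types occupy different
factors. So, for any choice of $u_R\in\Vir_R$, the space $\mathcal I$
contains the vector that has $u_R$ in every factor of type $R$, for each $R$
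with $h>0$, and has any given
$w=\hat q_{i_1j_1}\cdots\hat q_{i_mj_m}\vac$ in the factors belonging to
$\fz$.

Fix a simple triple cover of genus $g\ge g_0$, with period matrix $\tau$,
an unramified fibre, and any $\sigma\in\fH_g$. Choose the $u_R$ by
Proposition \ref{span}. By (\ref{def}), the correlator of $w$ at
$y\in\fz^g$ is $P_w(y)e^{\pi i\tau[y]}$, where $P_w$ is an
$O(\fz)$-invariant polynomial, and so a polynomial in the inner products
$(y_l,y_{l'})$. Write $x=x'+y$ for the decomposition of $x\in\Lambda^g$
along $\fh=(Q\otimes\R)\oplus\fz$. Then (\ref{ideal}) reads
\begin{equation}\label{last}
\sum_\Lambda c_\Lambda\sum_{x\in\Lambda^g}
e^{\pi i\sigma[x']}\,P_w(y)\,e^{\pi i\tau[y]}=0 .
\end{equation}

We claim that the $P_w$ span all polynomials in the inner products. Up to
terms that do not raise the degree, $\hat q_{ij}$ is multiplication by
$\Delta q_{ij}$. So the leading form of $P_w$ is a product of $m$ factors
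$$(2\pi i)^2\sum_{l,l'}v'_{l,i}\,v''_{l',j}\,(y_l,y_{l'}).$$
Here $\eta'_i$ and $\eta''_j$ denote the Taylor coefficients, of orders
$i-1$ and $j-1$, of $\eta^{(1)}-\eta^{(2)}$ and
$\eta^{(1)}+\eta^{(2)}-2\eta^{(3)}$, where $\eta^{(k)}$ is $\eta/dz$ on the
$k$th sheet. A holomorphic form $\eta\ne0$ has trace zero, so the second
function is $-3\eta^{(3)}\ne0$. The first is not identically zero either:
otherwise, moving the third point of the fibre over $C$ would show that all
three $\eta^{(k)}$ are equal, and so zero. Thus the vectors $(v'_{l,i})_l$
span $\C^g$, and so do the $(v''_{l,j})_l$. The claim follows by induction
on the degree.

So (\ref{last}) says that the holomorphic function
$$\sigma'\mapsto\sum_\Lambda c_\Lambda\sum_{x\in\Lambda^g}
e^{\pi i\sigma[x']}e^{\pi i\sigma'[y]}$$
on $\fH_g$ vanishes at $\tau$ together with all its derivatives. Hence it
vanishes at $\sigma'=\sigma$, where its value is $F_g(\sigma)$. So $F_g=0$
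for all $g\ge g_0$, and applying $\Phi$ gives $F=0$.
\end{proof}

\section{The genus five case}

This section is not needed for the theorem. It justifies what was said in
the introduction about the earlier argument.

In \cite[\S3]{CSB} and \cite[\S3]{SB}, the coefficient of $t$ in a modular
form along a degenerating family is written as $A+B\exp c_1$, where $A$
comes from the variation of $\tau$ and
$2\pi i\tau_{g+1,g+1}=\log t+c_1+O(t)$. Dividing the co-ordinates at the
node by $\lambda$ multiplies $A$ by $\lambda^2$ and fixes $B$. It is
inferred that $A+B\exp c_1=0$ implies $A=B=0$, on the ground that $c_1$ is
holomorphic in $\lambda\in\C^*$. However, the rescaling only replaces $t$ by
$\lambda^2t$. So $c_1$ changes by the multi-valued function $2\log\lambda$,
and $\exp c_1$ is multiplied by $\lambda^2$, just as $A$ is.

Theorem 1.3 of \cite{CSB} asserts that, if $G$ vanishes on $M_{g+1}$, then
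$\Phi(G)$ has multiplicity at least $2$ along $M_g$.

\begin{proposition}
There is a modular form $G$ of weight $12$ on $\fH_5$ that vanishes on
$M_5$, while $\Phi(G)$ has multiplicity exactly $1$ along $M_4$.
\end{proposition}

\begin{proof}
Take Fay's family $z_az_b=t$ over any curve of genus $g$. For it,
$\dot\tau_{lm}=-2\pi i(v_l(a)v_m(b)+v_m(a)v_l(b))$ \cite{Y}; let $\partial$
be the derivative on $\fH_g$ in this direction. Let $\Lambda$ be a Niemeier
lattice with Coxeter number $h$. As in Proposition \ref{vary}(1), the
coefficient of $t$ in $\Theta_\Lambda$ is
$$\partial\Theta_\Lambda-\frac{\psi(\int_b^av)}{E(a,b)^2},\quad\text{where}\quad
\psi(u)=\sum_\alpha\sum_{x\in\Lambda^g}
e^{\pi i\tau[x]+2\pi i\sum_l(\alpha,x_l)u_l}.$$
Now $\psi$ is a second order theta function, and by
\cite[Corollary 2.12]{F} every such function satisfies
$$\frac{\psi(\int_b^av)}{E(a,b)^2}=\psi(0)\Omega(a,b)
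+\frac12\sum_{l,m}\frac{\partial^2\psi}{\partial u_l\partial u_m}(0)\,
v_l(a)v_m(b).$$
Since $\sum_\alpha(\alpha,y)^2=2hy^2$, the coefficient of $t$ is
$(1+h)\partial\Theta_\Lambda-24h\,\Omega(a,b)\Theta_\Lambda$. So, if $F$ is
the difference of two such series with the same $h$, and $F_g$ vanishes on
$M_g$, then
$$F_{g+1}=(1+h)(\partial F_g)\,t+O(t^2).$$

For $2\le g\le5$, a form of weight $12$ on $\fH_g$ that is $O(t^2)$ on all
Fay families vanishes on $M_g$. Indeed, a general curve lies in a Lefschetz
pencil on a K3 surface. On this pencil the Hodge bundle has degree $g+1$ and
there are $6g+18$ irreducible nodal fibres (see \cite{FP}), and
$12(g+1)<2(6g+18)$.

Let $J=\Theta_{E_8^2}-\Theta_{D_{16}^+}$, so that $J_4$ cuts out $M_4$ with
multiplicity $1$ \cite{I1,I2}. Put $F=\Theta_{E_8}J$, for which $h=30$. Let
$F'$ be the difference of the theta series of the Niemeier lattices with
root systems $D_4^6$ and $A_5^4D_4$, for which $h=6$. These have equally
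many roots, so $F'_1=0$. The last two paragraphs then show in turn that
$F'_2=0$, that $F'_3=0$ and that $F'_4$ vanishes on $M_4$. So $F'_4/J_4$ is
a form of weight $4$, and hence a multiple of $\Theta_{E_8}$ \cite{DI}. Thus
$F'_4=\mu F_4$. Here $\mu\ne0$, since one lattice has six sublattices $D_4$
and the other has one.

Now $G=31F'_5-7\mu F_5$ is $O(t^2)$ on all Fay families, so it vanishes on
$M_5$. But $\Phi(G)=24\mu\,\Theta_{E_8}J_4$.
\end{proof}

As a check, counting sublattices $D_4$ gives $\mu=5/4480$, so that
$F_5=3968F'_5$ on $M_5$. The genus five discrepancies for these two pairs of
lattices, computed by another method in \cite[Table 2]{GV}, are $2559836160$
and $645120$, and their ratio is $3968$.

\end{document}
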